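# Zeroth-order almost periodic entropy as an isoperimetric deficit

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### *Entropy for random representations of free groups*

Let $\Gamma$ be free on a set $S$ of size $r\ge2$, and let $\pi_n$ be the $n$-dimensional representation whose generators are independent Haar unitaries. Austin [2] assigns to each separable unitary representation $\pi$ its zeroth-order almost periodic entropy $\mathrm h^0(\pi)\in[-\infty,0]$. Roughly, $\pi_n$ contains an approximate copy of $\pi$ with probability $e^{n\mathrm h^0(\pi)}$.

We letter the four main theorems of [2] as A–D. Theorem D is a large deviations principle (LDP) at speed $n$ for the approximate equivalence class of $\pi_n$ in the strong-quotient topology. Its rate is $-\mathrm h^0(\pi)$ if $\pi$ approximately contains the regular representation $\lambda$, and $\infty$ otherwise.

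This rate function is given in [2] by an infimum of iterated limits of determinants of growing size: see (2.1). Moreover, speed $n$ describes only boundedly many outlying eigenvalues of a given operator. We give a formula for the rate that involves only the generators and contains no limits. We then use it to extend Theorem D to every speed between $n$ and $n^2$, excluding $n^2$ itself.

### *A formula for the rate function*

Write $\|\cdot\|_1$ for the trace norm.

**Theorem 1.** *Every separable unitary representation $\pi$ of $\Gamma$ satisfies*
$$-\mathrm h^0(\pi)=\sup_X\Big\{(r-1)\log\det X-\frac12\sum_{s\in S}\big\|\log\big(X^{-1/2}\pi(s)X\pi(s)^*X^{-1/2}\big)\big\|_1\Big\},\tag{1.1}$$
*where $X$ runs over the operators $X\ge1$ on $H_\pi$ such that $X-1$ has finite rank.*

We call the quantity in braces the **deficit** of $A=X-1$, and denote it by $D(A)$. If $\pi$ is a permutation representation and $X=\exp(1_B)$ for a finite set $B$, then the deficit is
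$$(r-1)|B|-\tfrac12\sum_s|B\triangle sB|.$$
This is the number of edges inside $B$ minus the number of vertices. That count governs the probability of a tangle in a random regular graph [9], and the tails of norms of polynomials in random permutations [14]. Theorem 1 identifies its exact counterpart for Haar unitaries.

Theorem 1 is proved in Section 4.1. In Corollary 4.1 it answers five questions from [2, Sec. 13.3]. In particular, $\mathrm h^0$ is preserved by induction from finitely generated subgroups, and it is not continuous.

Theorem C says that only tempered representations have entropy zero. Our next result is a quantitative counterpart with an optimal exponent. Put $S^\pm=S\cup S^{-1}$. An **orientation** of $\pi$ is a family of operators $(M^s)_{s\in S^\pm}$ with
$$0\le M^s\le1,\qquad M^s+\pi(s)M^{s^{-1}}\pi(s)^*=1.$$
Its **excess** is $(\sum_{s\in S^\pm}M^s-1)_+$. For example, $\lambda$ has an orientation with zero excess, in which $M^s$ projects onto the words beginning with $s$.

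**Theorem 2.** *There is a constant $C_r$ such that every separable $\pi$ has an orientation whose excess $E$ satisfies*
$$\operatorname{Tr}E^{3/2}\le C_r|\mathrm h^0(\pi)|.$$
*There is also a representation of finite entropy for which every orientation has $\operatorname{Tr}E^p=\infty$ for all $p<3/2$.*

The Hilbert–Schmidt estimate in [2, Thm. 13.5] would give the exponent $2$ here. The exponent $3/2$ is the one in the Killip–Simon theorem for Jacobi matrices [13].

### *Large deviations at higher speeds*

Let $\mathfrak A=C^*\Gamma$, and let $\mathcal T$ be the cone of lower semicontinuous traces $\mathfrak A_+\to[0,\infty]$. Elliott, Robert and Santiago [6] give it a compact metrizable topology, in which $T_j\to T$ means that
$$\limsup_jT_j((a-\varepsilon)_+)\le T(a)\le\liminf_jT_j(a)\qquad(a\in\mathfrak A_+,\ \varepsilon>0).\tag{1.2}$$
Let $\mathcal T_1$ consist of the traces $\operatorname{Tr}\circ\rho$ of separable representations. By Lemma 6.1 it is a copy of the space in Theorem D. Let $\mathcal T_\infty$ be the closure of the set of positive multiples of elements of $\mathcal T_1$.

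Let $\mathfrak J=\ker\lambda\subset\mathfrak A$. Let $\mathfrak P$ be the Pedersen ideal of $\mathfrak J$, that is, its smallest dense ideal. Call $T$ **admissible** if it is finite on $\mathfrak P_+$ and infinite on $\mathfrak A_+\setminus\mathfrak J$. If $T$ is finite on $\mathfrak P_+$, $a\in\mathfrak P_+$ and $x=1+a$, put
$$D^T(a)=(r-1)T(\log x)-\frac12\sum_{s\in S}T\big(|\log(x^{-1/2}sxs^{-1}x^{-1/2})|\big).$$
Set $\mathcal I(T)=\sup_{a\in\mathfrak P_+}D^T(a)$ if $T$ is admissible, and $\mathcal I(T)=\infty$ otherwise.

**Theorem 3.** *Suppose that $k_n\to\infty$ and $k_n/n\to0$. Then $k_n^{-1}\operatorname{Tr}\circ\pi_n$ obeys the LDP in $\mathcal T$ at speed $nk_n$. The rate function is $\mathcal I$ on $\mathcal T_\infty$ and $\infty$ elsewhere. If instead $k_n\equiv1$, the same holds with $\mathcal T_1$ in place of $\mathcal T_\infty$.*

The last case is Theorem D with its rate made explicit. The first describes events with on the order of $k_n$ outliers, jointly for all elements of $\mathfrak A$. Corollary 5.6 gives a concrete example at these speeds.

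Besides [2], the closest earlier works concern other matrix models. Guionnet, Husson and Reker [10] prove an LDP at speed $n$ for the largest eigenvalue of a polynomial in Gaussian matrices. Husson and Ko [12] treat a sublinear number of extreme eigenvalues of a single Wigner or deformed Gaussian matrix.

# Part I. Preparations

## 2. Notation and quoted results

Put $q=2r-1$. Let $B_R$ be the set of words of length at most $R$, and let $\tau$ be the regular trace. A $k$-tuple of vectors is a map $V:\mathbb C^k\to H_\pi$, and its **type** is $\Phi_V=V^*\pi(\cdot)V$. For a positive definite matrix-valued function $\psi$, write $\psi[F]=[\psi(g^{-1}h)]_{g,h\in F}$. When the determinants are nonzero, set
$$h_R(\psi)=\log\det\psi[B_R]-\sum_{s\in S}\log\det\psi[B_R\cap sB_R],$$
$$h'_R(\psi)=\sum_{s\in S}\log\det\psi[B_R\cup sB_R]-q\log\det\psi[B_R].$$
Also set
$$\mathcal E_R(\psi)=\log\det\psi(e)-h_R(\psi)=-h_R\big(\psi(e)^{-1/2}\psi\,\psi(e)^{-1/2}\big),$$
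with $\mathcal E_R(\psi)=\infty$ if $\psi[B_R]$ is singular. We use the following results from [2].

**(F1)** [Thm. A, Def. 9.8, Lems. 9.17 and 12.5] We have $h'_{R-1}\ge h_R\ge h'_R$, and
$$\mathrm h^0(\pi)=\inf_V\ \lim_{t\downarrow0}\ \lim_{R\to\infty}h'_R(\tau\otimes I_k+t\Phi_V),\tag{2.1}$$
where $V$ runs over all finite tuples in $H_\pi$.

**(F2)** [Thm. C, Prop. 13.3] If a state does not vanish on $\mathfrak J$, its GNS representation has $\mathrm h^0<0$. The function $\mathrm h^0$ is additive over direct sums.

**(F3)** [Thm. 11.2] The state $n^{-1}\operatorname{Tr}\circ\pi_n$ lies outside any given neighbourhood of $\tau$ with probability $O(e^{-cn^2})$, for some $c>0$.

**(F4)** [Secs. 4.3 and 10.2, Cors. 11.11 and 12.9] If $\psi(e)=I_k$ and $\psi[B_R]$ is nonsingular, then $\psi[B_R]$ is encoded by its Verblunsky coefficients. These are strict contractions $C_i$ of size $\alpha_ik\times k$, for $1\le i<|B_R|$, and
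$$\mathcal E_R(\psi)=-\sum_i\log\det(I-C_i^*C_i).$$
The matrix $\psi[B_R]$ is recovered from them by finitely many block sums, products and adjoints, and inverses and square roots of positive definite matrices. Neither this procedure nor the integers $\alpha_i\le i$ depend on $k$.

If $\psi$ is the type of a fixed orthonormal $k$-tuple under $\pi_n$, and $n\ge k|B_R|$, then the $C_i$ are almost surely defined and are independent. Each $C_i$ is distributed as a corner of a Haar unitary of size $n-(i-\alpha_i)k$. Its density is therefore proportional to $\det(I-C^*C)^{n-(i+1)k}$ on the unit ball [8, Sec. 3.8].

**(F5)** [Prop. 12.22, Ex. 12.24] Let $a_0=\sum_{s\in S^\pm}s$. For $2\sqrt q<x<2r$, let $c_-<c_+$ be the roots of $qc^2-xc+1=0$, and put
$$J(x)=(r-1)\log\frac{1-c_-^2}{1-c_+^2}-\log\frac{c_+}{c_-}.$$
There is a representation $\rho_x$ with $\mathrm h^0(\rho_x)=-J(x)$ such that $\rho_x(a_0)$ has eigenvalue $x$. (The parameter in [2] is $\beta=c/(1-c^2)$.)

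## 3. Deficits in a semifinite algebra

Let $\mathcal M$ be a von Neumann algebra with a faithful normal semifinite trace $\operatorname{Tr}$, and let $\pi$ be a homomorphism from $\Gamma$ to its unitary group. Theorems 1 and 2 need only the case $\mathcal M=\mathcal B(H_\pi)$.

Let $\mathcal F$ be the ideal of elements whose range projections have finite trace. Write
$$A_g=\pi(g)A\pi(g)^*,\qquad A_F=\sum_{g\in F}A_g,\qquad L(A)=\operatorname{Tr}\log(1+A).$$
Here $L$ is defined for those $A\in\mathcal F$ with $1+A$ positive and invertible. It is monotone, and $L(WW^*)=L(W^*W)$.

Any finite subset of $\mathcal F$ lies in a corner of finite trace, where the Fuglede–Kadison determinant is multiplicative. Hence
$$L(A+B)-L(A)=L\big(B^{1/2}(1+A)^{-1}B^{1/2}\big)\qquad(A,B\in\mathcal F_+).\tag{3.1}$$
This increment lies in $[0,\operatorname{Tr}B]$ and is non-increasing in $A$.

### 3.1. Variational descriptions

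For $A,A'\in\mathcal F_+$, let $Y=(1+A)^{-1/2}(1+A')(1+A)^{-1/2}$, and put
$$L_\vee(A,A')=L(A)+\operatorname{Tr}(\log Y)_+,\qquad L_\wedge(A,A')=L(A)-\operatorname{Tr}(\log Y)_-.$$
Their sum is $L(A)+L(A')$, and their difference is $\|\log Y\|_1$. So the deficit is
$$D(A)=qL(A)-\sum_{s\in S}L_\vee(A,A_s)=\sum_{s\in S}L_\wedge(A,A_s)-L(A).\tag{3.2}$$

**Lemma 3.1.** *With $Z$ ranging over the domain of $L$,*
$$L_\vee(A,A')=\min\{L(Z):Z\ge A,\ Z\ge A'\},\qquad L_\wedge(A,A')=\max\{L(Z):Z\le A,\ Z\le A'\}.$$

*Proof.* Put $W=(1+A)^{-1/2}(1+Z)(1+A)^{-1/2}$, so that $L(Z)=L(A)+\operatorname{Tr}\log W$. The first pair of constraints says that $W\ge1$ and $W\ge Y$. Let $p=1_{(1,\infty)}(Y)$. Operator monotonicity of the logarithm gives
$$\operatorname{Tr}\log W\ge\operatorname{Tr}\big(p(\log W)p\big)\ge\operatorname{Tr}(\log Y)_+.$$
Equality holds for $W=\max(1,Y)$. The second formula follows by applying this argument to $W^{-1}$ and $Y^{-1}$. ∎

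Define
$$D_R(A)=qL(A_{B_R})-\sum_{s\in S}L(A_{B_R\cup sB_R}),\qquad D_{\rm lin}(A)=(r-1)\operatorname{Tr}A-\frac12\sum_{s\in S}\|A-A_s\|_1.$$
Lemma 3.1 gives
$$D_R(A)\le D(A_{B_R}).\tag{3.3}$$

**Lemma 3.2.** *For $A\in\mathcal F_+$ we have*
$$D_{\rm lin}(A)-r\operatorname{Tr}A^2\le D(A)\le D_{\rm lin}(\log(1+A)).\tag{3.4}$$
*Moreover, with $M$ ranging over the orientations in $\mathcal M$,*
$$D_{\rm lin}(A)=\min_M\operatorname{Tr}\Big(A\Big(\sum_{s\in S^\pm}M^s-1\Big)\Big).\tag{3.5}$$

*Proof.* For the lower bound, take $Z=A+(A_s-A)_+$ in Lemma 3.1 and use $t-t^2/2\le\log(1+t)\le t$.

For the upper bound, let $H=\log(1+A)$. If $Z\ge A,A_s$, then $\log(1+Z)\ge H,H_s$. The triangle inequality gives $\|H-H_s\|_1\le2L(Z)-2L(A)$. Now minimize over $Z$.

Finally, $A_s-A$ has trace zero, so
$$\tfrac12\|A_s-A\|_1=\max_{0\le M^s\le1}\operatorname{Tr}\big(M^s(A_s-A)\big)=\max\operatorname{Tr}\big(A(1-M^{s^{-1}}-M^s)\big).$$
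The operators $M^s$ for $s\in S$ can be chosen independently. Summing gives (3.5). ∎

**Lemma 3.3.** *If $A\in\mathcal F_+$ and $\sup_R\|A_{B_R}\|<\infty$, then $D(A)\le0$.*

*Proof.* The sum $\Sigma=\sum_gA_g$ converges strongly and commutes with $\pi$. Cutting down by its support, we may assume that $\Sigma$ is injective.

Let $\Gamma^s$ be the set of reduced words beginning with $s$. Since $0\le A_{\Gamma^s}\le\Sigma$, there is a unique positive contraction $M^s\in\mathcal M$ with $\Sigma^{1/2}M^s\Sigma^{1/2}=A_{\Gamma^s}$. The partitions $\Gamma=\Gamma^s\sqcup s\Gamma^{s^{-1}}$ show that $M$ is an orientation. The sets $\Gamma^s$ are disjoint, so $\sum_sM^s\le1$. Apply Lemma 3.2. ∎

### 3.2. Sums over balls are asymptotically optimal

The next proposition is the main step towards both Theorem 1 and Theorem 3.

**Proposition 3.4.** *Let $A,A'\in\mathcal F_+$. Then $D_R(A')$ is non-decreasing in $R$. If $A\le cA'$ for some $c>0$, then*
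$$D(A)\le\lim_{R\to\infty}D_R(A')+\operatorname{Tr}A'.$$

*Proof. Step 1.* For $s\in S$, choose $Z^s\ge A,A_s$ with $L(Z^s)=L_\vee(A,A_s)$. For finite $F\subset\Gamma$, put
$$u(F)=qL(A+A'_F)-\sum_{s\in S}L(Z^s+A'_{F\cup sF}).$$
Then $u(\emptyset)=D(A)$.

Add one element $g$ to $F$, and let $\iota\le\operatorname{Tr}A'$ be the resulting increase in $L(A+A'_F)$. Each set $F\cup sF$ gains at most the two elements $g$ and $sg$. The operator $Z^s+A'_{F\cup sF}$ dominates both $A+A'_F$ and $(A+A'_F)_s$. So, by (3.1), each element gained increases the corresponding term by at most $\iota$. There are at most $2r=q+1$ such gains, and therefore
$$u(F\cup\{g\})\ge u(F)-\iota.$$

If $g\in tF$ for some $t\in S^\pm$, then one of these $2r$ elements was already present. In that case $u(F\cup\{g\})\ge u(F)$. Every ball can be grown from $\{e\}$ by additions of this kind. Hence $u(B_R)$ is non-decreasing, and
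$$u(B_R)\ge D(A)-\operatorname{Tr}A'.\tag{3.6}$$
The case $A=Z^s=0$ proves the first assertion.

*Step 2.* The operators $K_R=(1+A'_{B_R})^{-1}$ decrease strongly to some $K\ge0$. Since $B_{R-1}\subset sB_R\subset B_{R+1}$, this limit commutes with $\pi$. Also $(1+A'_{B_R\cup sB_R})^{-1}\ge K$. Thus (3.1) gives
$$u(B_R)\le D_R(A')+qL(A^{1/2}K_RA^{1/2})-\sum_{s\in S}L(K^{1/2}Z^sK^{1/2}).$$

Put $\widetilde A=K^{1/2}AK^{1/2}$. By normality, $\operatorname{Tr}(A^{1/2}(K_R-K)A^{1/2})\to0$, so $L(A^{1/2}K_RA^{1/2})\to L(\widetilde A)$. Because $K$ commutes with $\pi$, the operator $K^{1/2}Z^sK^{1/2}$ dominates both $\widetilde A$ and $\widetilde A_s$. Consequently
$$\lim_Ru(B_R)\le\lim_RD_R(A')+D(\widetilde A).$$

*Step 3.* Since $K\le K_R$, we have
$$\widetilde A_{B_R}\le cK^{1/2}A'_{B_R}K^{1/2}\le cK^{1/2}K_R^{-1}K^{1/2}\le c.$$
Lemma 3.3 gives $D(\widetilde A)\le0$. Combine this with Step 2 and (3.6). ∎

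### *Notes and further references*

Step 1 adapts Bowen's splitting argument for the f-invariant [3]. Step 2 is modelled on his Abramov–Rokhlin formula [4]. The first-letter decomposition in Lemma 3.3 is classical, and also underlies the boundary realizations studied in [11].

# Part II. The rate function

## 4. The formula and its consequences

### 4.1. Proof of Theorem 1

Let $V$ be a $k$-tuple, $A=VV^*$ and $\psi=\tau\otimes I_k+\Phi_V$. If $W=[\pi(g)V]_{g\in F}$, then $\psi[F]=I+W^*W$ and $A_F=WW^*$. Hence $\log\det\psi[F]=L(A_F)$. It follows that $h'_R(\psi)=-D_R(A)$, and by (F1) that
$$D_{R-1}(A)\le\mathcal E_R(\psi)\le D_R(A)+\operatorname{Tr}A.\tag{4.1}$$
Formula (2.1) now reads
$$-\mathrm h^0(\pi)=\sup_{A\in\mathcal F_+}\ \lim_{t\downarrow0}\ \lim_{R\to\infty}D_R(tA).$$
This is at most $\sup D$ by (3.3). It is at least $\sup D$ by Proposition 3.4 with $A'=tA$. ∎

### 4.2. Infinite entropy, induction and discontinuity

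**Corollary 4.1.**

*(a) We have $\mathrm h^0(\pi)=-\infty$ if $\pi$ is nonzero and finite-dimensional, or if $\pi$ is the representation on $\ell^2(\Gamma/\Lambda)$ for a non-Abelian subgroup $\Lambda$.*

*(b) Some finite-rank perturbation of $\lambda$ has entropy $-\infty$. Thus the converse of [2, Thm. 13.5(b)] fails.*

*(c) If $\Lambda\le\Gamma$ is nontrivial and finitely generated, and $\sigma$ is a separable representation of $\Lambda$, then*
$$\mathrm h^0_\Gamma(\operatorname{Ind}_\Lambda^\Gamma\sigma)=\mathrm h^0_\Lambda(\sigma).$$

*(d) The function $\mathrm h^0$ is not continuous in the strong-quotient topology, even on the set where it is finite.*

*Proof. Part (a).* In the first case, $D(tI)=(r-1)\dim\pi\cdot\log(1+t)$. In the second, the Schreier graph has a finite vertex set $B$ spanning more than $|B|$ edges, so $D(t1_B)\ge\log(1+t)$. Let $t\to\infty$.

*Part (b).* Let each $s\in S$ act on $\Gamma$ by fixing $e$, sending $s^{-1}$ to $s$, and sending every other $g$ to $sg$. The resulting representation contains the trivial one.

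*Part (c).* The entropy $\mathrm h^0_\Lambda$ does not depend on the choice of free basis [2, Sec. 15.3]. Choose a spanning tree of the Schreier graph. The induced representation acts on $\bigoplus_{x\in\Gamma/\Lambda}H_\sigma$, and an edge $f:x\to y$ carries one fibre to the next by $\sigma(g_f)$. Here $g_f=e$ on the tree, and the remaining $g_f$ form a free basis of $\Lambda$.

By continuity, it suffices in (1.1) to take $A$ supported on finitely many fibres. Such an $A$ is dominated by a multiple of its block-diagonal part. By Proposition 3.4 and (3.3), we may therefore restrict to finitely supported operators $A=\bigoplus_xA^x$. For these,
$$D(A)=\sum_{f:x\to y}L_\wedge\big(A^y,\sigma(g_f)A^x\sigma(g_f)^*\big)-\sum_xL(A^x).\tag{4.2}$$
Take a finite subtree containing the support of $A$ and the endpoints of all non-tree edges. Edges with an endpoint outside it contribute zero. If $A^x$ equals one operator $A^0$ throughout this subtree, then (4.2) is the deficit of $A^0$ for $\sigma$. This proves one inequality.

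For the other, contract an edge $x\to y$ of the subtree. Label the new vertex by an operator $Z\ge A^x,A^y$ with
$$L(Z)=L(A^x)+L(A^y)-L_\wedge(A^x,A^y).$$
By Lemma 3.1, such a $Z$ exists and $L_\wedge$ is monotone in each argument. So (4.2) does not decrease. After the whole subtree is contracted, (4.2) is a deficit for $\sigma$.

*Part (d).* Take distinct $s,t\in S$, and a representation $\sigma$ of the free group of rank two with $-\infty<\mathrm h^0(\sigma)<0$. Let $\kappa_j$ be induced from $\sigma$, viewed as a representation of $\langle s^j,t^j\rangle$. By (c), $\mathrm h^0(\kappa_j)=\mathrm h^0(\sigma)$.

The Schreier graph consists of two $j$-cycles joined at a vertex $0$, with trees attached. On each cycle, for $0\le i<j$, let the edge $(i,i+1)$ give weight $i/(j-1)$ to $i$ and the rest of a unit weight to $i+1$. Let every other edge give weight $1$ to its endpoint further from the cycles. These weights define an orientation with $\sum_sM^s\le1+1/(j-1)$. Hence $D_{\rm lin}(A)\le\operatorname{Tr}A/(j-1)$ in $\kappa_j$.

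The quantity $D_{\rm lin}(VV^*)$ is a continuous function of the type of $V$. So any strong-quotient limit point $\kappa$ of $(\kappa_j)$ has $D_{\rm lin}\le0$. By (3.4) and Theorem 1, $\mathrm h^0(\kappa)=0$. ∎

### 4.3. Proof of Theorem 2

*Step 1.* Let $H$ have finite rank, with $0\le H\le1/4$. The power series for $\log(e^{-H/2}e^{H_s}e^{-H/2})$ converges absolutely, and its linear part is $H_s-H$. It has no quadratic part, because negating both variables inverts the product. By Hölder's inequality, a monomial of degree $j\ge3$ has trace norm at most $4^{3-j}\operatorname{Tr}H^3$. So, for some $C$ depending only on $r$,
$$D_{\rm lin}(H)-C\operatorname{Tr}H^3\le D(e^H-1)\le|\mathrm h^0(\pi)|.$$

The orientations form a weak\*-compact convex set. The function
$$\operatorname{Tr}\Big(H\Big(\sum_sM^s-1\Big)\Big)-C\operatorname{Tr}H^3$$
is continuous and affine in $M$, and concave in $H$. By (3.5) and the minimax theorem [7], there is one orientation for which it is at most $|\mathrm h^0(\pi)|$ for every such $H$.

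Let $E\le q$ be its excess, and let $P$ be a finite-rank projection below the support of $E$. Take $H=\gamma(PEP)^{1/2}$, where $\gamma>0$ satisfies $\gamma\sqrt q\le1/4$ and $C\gamma^2\le1/2$. This gives
$$\operatorname{Tr}(PEP)^{3/2}\le(2/\gamma)|\mathrm h^0(\pi)|.$$
Now take the supremum over $P$.

*Step 2.* Let $x=2\sqrt q+\varepsilon$, and let $v$ be a unit eigenvector of $\rho_x(a_0)$ with eigenvalue $x$. By concavity,
$$D_{\rm lin}(vv^*)=r-1-\sum_{s\in S}\sqrt{1-|\langle\rho_x(s)v,v\rangle|^2}\ \ge\ r-1-r\sqrt{1-x^2/4r^2}\ \ge\ c\varepsilon$$
for some $c>0$. On the other hand, differentiation gives
$$J'(x)=\frac{c_+}{1-c_+^2}-\frac{c_-}{1-c_-^2}=O(\varepsilon^{1/2}),$$
so $J(x)=O(\varepsilon^{3/2})$.

Choose small $\varepsilon_i>0$ with $\sum_i\varepsilon_i^{3/2}<\infty$ and $\sum_i\varepsilon_i^p=\infty$ for all $p<3/2$. The direct sum of the corresponding representations has finite entropy by (F2). By (3.5), the excess of any orientation satisfies $\langle Ev_i,v_i\rangle\ge c\varepsilon_i$. Hence $\operatorname{Tr}E^p=\infty$ for $1\le p<3/2$, and therefore also for smaller $p$. ∎

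# Part III. Large deviations

## 5. Estimates that are uniform in the rank

### 5.1. Two deterministic lemmas

**Lemma 5.1.** *For $\varepsilon>0$ and $b\ge1$ there is an $R$ with the following property. In any representation, if $0\le A\le b$ and $\operatorname{rank}A\le k$, then*
$$D(A)\le D_R(\varepsilon A/b)+2\varepsilon k.$$

*Proof.* Otherwise, for each $j$ there is a counterexample $V_jV_j^*$ with $R=j$, where $V_j$ is a $k_j$-tuple. By monotonicity, it is also a counterexample for every $R\le j$.

Let $(N,\operatorname{tr})$ be a tracial ultraproduct of the algebras $\mathbf M_{k_j}$. The types $\Phi_{V_j}$ define a positive definite function $\phi:\Gamma\to N$. The GNS construction on $\mathbb C[\Gamma]\otimes L^2(N)$ gives a normal right $N$-module $H$, an $N$-linear representation $\pi$, and an $N$-linear map $V:L^2(N)\to H$ with $V^*\pi(g)V=\phi(g)$.

Let $\mathcal M$ be the commutant of the right action. It has a canonical faithful normal semifinite trace, satisfying $\operatorname{Tr}(WW^*)=\operatorname{tr}(W^*W)$ for bounded $N$-linear maps $W:L^2(N)\to H$ [1, Sec. 8.4]. Put $A=VV^*$. Then $A\le b$, and its support has trace at most $1$.

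For finite $F$, let $Q=\phi[F]^{1/2}$. The polar decomposition $[\pi(g)V]_{g\in F}=UQ$ gives $A_g=UQe_{gg}QU^*$, where the $e_{gg}$ are matrix units. Thus $D(A)$ and $D_R(\varepsilon A/b)$ are traces of fixed expressions in $\phi[B_{R+1}]$, formed by algebraic operations and continuous functional calculus. The same expressions apply to each $V_j$, and they pass to the ultraproduct.

Dividing the assumed inequalities by $k_j$ and taking limits gives $D(A)\ge D_R(\varepsilon A/b)+2\varepsilon$ for every $R$. Since $\operatorname{Tr}(\varepsilon A/b)\le\varepsilon$, this contradicts Proposition 3.4. ∎

**Lemma 5.2.** *Given $a\in\mathfrak J_+$ and $\eta>0$, there are $c>0$ and an integer $C$ with the following property. In the setting of Section 3, suppose that $P\in\mathcal F$, $0\le P\le1$ and*
$$\operatorname{Tr}(P\pi(a))\ge\eta\operatorname{Tr}P>0.$$
*Then there are $b_1,\dots,b_C\in\mathfrak A$ such that $A=\sum_j\pi(b_j)P\pi(b_j)^*$ satisfies $A\le1$ and $D(A)\ge c\operatorname{Tr}P$.*

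*Proof.* Let $\Omega$ be the compact set of states with $\omega(a)\ge\eta$. For $\omega\in\Omega$, with GNS vector $\xi$, and a finite family $\mathbf b=(b_j)$ in $\mathfrak A$, put
$$H_{\omega,\mathbf b}=\sum_j(\pi_\omega(b_j)\xi)(\pi_\omega(b_j)\xi)^*.$$
By (F2), Theorem 1, (3.4) and cyclicity, each $\omega\in\Omega$ has a family with $D_{\rm lin}(H_{\omega,\mathbf b})>0$. For fixed $\mathbf b$, this quantity is a continuous function of a finite Gram matrix, and hence of $\omega$. So there are $c_0>0$ and finitely many families such that, for every $\omega\in\Omega$, one of them gives a value at least $c_0$. Let $\beta$ bound $\sum_j\|b_j\|^2$ for these families.

Apply this to the state defined by the vector $(P/\operatorname{Tr}P)^{1/2}\in L^2(\mathcal M)$. Regard $H_{\omega,\mathbf b}$ as a normal functional on $\mathcal B(L^2(\mathcal M))$. Its restriction to $\mathcal M$ has density $H'/\operatorname{Tr}P$, where $H'=\sum_j\pi(b_j)P\pi(b_j)^*$. Restriction is equivariant, preserves total mass and does not increase norms. Therefore $D_{\rm lin}(H')\ge c_0\operatorname{Tr}P$.

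Since $\|H'\|\le\beta$ and $\operatorname{Tr}H'\le\beta\operatorname{Tr}P$, inequality (3.4) gives
$$D(tH')\ge(tc_0-rt^2\beta^2)\operatorname{Tr}P.$$
Take $A=tH'$ for a sufficiently small fixed $t>0$. ∎

### 5.2. Probability estimates

In this subsection, $k$ and $l$ may depend on $n$. They are at least $1$, and both are $o(n)$.

**Lemma 5.3.** *Fix $R\ge1$.*

*(a) If $Y$ is a deterministic $n\times k$ matrix of rank $k$, then, uniformly in $Y$,*
$$\mathbb E\exp\big((n-k|B_R|)\,\mathcal E_R(\Phi_Y)\big)\le e^{o(nk)}.$$

*(b) Fix $\delta>0$ and a positive definite $\psi:\Gamma\to\mathbf M_d$ with $\psi[B_R]$ nonsingular. If $Y$ is deterministic and $Y^*Y=\psi(e)\otimes I_l$, then*
$$\mathbb P\Big(\max_{g\in B_R}\|\Phi_Y(g)-\psi(g)\otimes I_l\|\le\delta\Big)\ge\exp\big(-nl\,\mathcal E_R(\psi)-o(nl)\big).$$

*Proof.* By normalizing, we may assume that $Y$ is an isometry and $\psi$ is unital. Scale Lebesgue measure so that the unit ball of $\alpha_ik\times k$ matrices has mass one. Let $z_i\le1$ be the integral of $\det(I-C^*C)^{n-(i+1)k}$ over this ball. For every $\gamma\in(0,1)$,
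$$z_i\ge\gamma^{2\alpha_ik^2}(1-\gamma^2)^{nk}.$$
Hence $z_i\ge e^{-o(nk)}$. By (F4), the expectation in (a) is at most $\prod_iz_i^{-1}$.

For (b), put $k=dl$, and let $C_i^0$ be the Verblunsky coefficients of $\psi$. The reconstruction in (F4) is continuous in operator norm at $(C_i^0\otimes I_l)_i$, with a modulus independent of $l$. So, for all sufficiently small fixed $\gamma$, the required event holds whenever $\|C_i-C_i^0\otimes I_l\|\le\gamma$ for every $i$.

The $i$th of these balls has measure $\gamma^{2\alpha_ik^2}=e^{-o(nl)}$. On it, the density of $C_i$ is at least
$$\det(I-C^*C)^n\ge\det\big(I-(C_i^0)^*C_i^0\big)^{nl}e^{-O(\gamma)nl}.$$
Multiply over $i$, and let $\gamma\downarrow0$ after $n\to\infty$. ∎

**Proposition 5.4.** *For fixed $b\ge1$ and $t>0$, the deficits in $\pi_n$ satisfy*
$$\mathbb P\big(\exists A:\ 0\le A\le b,\ \operatorname{rank}A\le bk,\ D(A)\ge tk\big)\le e^{-tnk+o(nk)}.$$

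*Proof. Step 1.* Put $k'=\lfloor bk\rfloor$. Fix $\varepsilon\in(0,1)$, and take $R$ from Lemma 5.1. On the event in question, there is an $n\times k'$ matrix $V$ with
$$\|V\|^2\le\varepsilon,\qquad D_R(VV^*)\ge tk-2\varepsilon k'.$$

Let $G$ be an independent $n\times k'$ matrix of independent centred complex Gaussians of variance $1/n$. For a fixed unitary $U$ and unit vectors $x,y\in\mathbb C^{k'}$, the standard tail bounds for Gaussian quadratic and linear forms apply to
$$\langle UGx,Gy\rangle-n^{-1}(\operatorname{Tr}U)\langle x,y\rangle,\qquad\langle UGx,Vy\rangle,\qquad\langle UVx,Gy\rangle.$$
Each exceeds a small $\delta$ in modulus with probability $O(e^{-c\delta^2n})$. A union bound over a net of size $e^{O(k')}=e^{o(n)}$ turns these into operator-norm bounds.

By (F3), after discarding an event of probability $O(e^{-cn^2})$, we may assume that $n^{-1}\operatorname{Tr}\circ\pi_n$ is within $\delta$ of $\tau$ on $B_{2R+2}$. Then, for large $n$ and with conditional probability at least $1/2$, the type $\Phi_{G+V}$ is within $O(\delta)$ of $\psi=\tau\otimes I_{k'}+\Phi_V$ on that ball.

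All the matrices $\psi[F]$ are at least $I$. So if $\delta$ is small in terms of $R$ and $\varepsilon$, this approximation changes $\mathcal E_{R+1}$ by at most $\varepsilon k'$. By (4.1), with conditional probability at least $1/2$ the matrix $G+V$ lies in
$$\mathcal Y=\{Y:\mathcal E_{R+1}(\Phi_Y)\ge tk-3\varepsilon k'\}.$$

*Step 2.* The density of $G+V$ with respect to the law of $G$ has $L^2$ norm $\exp(n\operatorname{Tr}V^*V)\le e^{\varepsilon nk'}$. The Cauchy–Schwarz inequality therefore gives
$$\mathbb P(G\in\mathcal Y\mid\pi_n)\ge\tfrac14e^{-2\varepsilon nk'}.$$
Hence the probability in the statement is at most
$$4e^{2\varepsilon nk'}\,\mathbb P(G\in\mathcal Y)+O(e^{-cn^2}).$$
Conditioning on $G$ and applying Lemma 5.3(a) bounds this by $\exp(-tnk+5\varepsilon bnk+o(nk))$. Let $\varepsilon\downarrow0$. ∎

**Proposition 5.5.** *Fix a self-adjoint $u\in\mathfrak J$, a finite set $\mathcal X\subset\mathfrak A$, and $\eta,\delta\in(0,1]$. There is an $R$ with the following property. Fix any representation $\rho$ and any contraction $V:\mathbb C^d\to H_\rho$ with $\rho(u)V=V$. With probability at least*
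$$\exp\big(-nl\,[D_R(\eta VV^*)+\eta\operatorname{Tr}VV^*]-o(nl)\big),$$
*there is an $n\times dl$ matrix $W$ such that*
$$\|W^*\pi_n(x)W-(V^*\rho(x)V)\otimes I_l\|\le\delta\qquad(x\in\mathcal X).$$

*Proof.* Choose $R\ge1$ so that each $uxu$ is within $\delta\eta/5$ of some $y_x\in\mathbb C[\Gamma]$ supported in $B_R$. Put $\psi=\tau\otimes I_d+\eta\Phi_V$. Then $\|\psi(e)\|\le2$. Since $\tau$ vanishes on $\mathfrak J$,
$$\psi(uxu)=\eta V^*\rho(x)V.$$

Take $Y$ as in Lemma 5.3(b). By that lemma and (4.1), with at least the stated probability we have $\|\Phi_Y(y_x)-\psi(y_x)\otimes I_l\|\le\delta\eta/5$ for all $x\in\mathcal X$. Both $\Phi_Y$ and $\psi$ have norm at most $2$, so $W=\eta^{-1/2}\pi_n(u)Y$ has the required property. ∎

### 5.3. An example

**Corollary 5.6.** *Fix $2\sqrt q<x<2r$. For any integers $k=k_n$ with $1\le k=o(n)$,*
$$\mathbb P\big(\pi_n(a_0)\text{ has at least }k\text{ eigenvalues}\ge x\big)=e^{-nk(J(x)+o(1))}.$$

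*Proof.* On this event, let $V$ be an orthonormal $k$-tuple of such eigenvectors, and put
$$y=\frac{\operatorname{Tr}(V^*\pi_n(a_0)V)}{2rk}\ge\frac x{2r}.$$
Define $\alpha>0$ by $c_-+\alpha x/2r=(1+\alpha)c_+$. Equivalently,
$$1+\alpha=\frac{c_+(1-c_-^2)}{c_-(1-c_+^2)}.$$
Let $A=\alpha VV^*$ and
$$Z^s=\alpha\sum_\pm\frac{(V\pm\pi_n(s)V)(V\pm\pi_n(s)V)^*}{2(1\pm c_-)}.$$
Then $Z^s\ge A,A_s$, because the inverse of $\begin{pmatrix}1&c_-\\c_-&1\end{pmatrix}$ dominates both diagonal matrix units. Subadditivity of $L$ and concavity of the logarithm give
$$\sum_{s\in S}L(Z^s)\le rk\sum_\pm\log\Big(1+\alpha\frac{1\pm y}{1\pm c_-}\Big)\le rk\log\frac{(1+\alpha)^2(1-c_+^2)}{1-c_-^2}.$$
Thus $D(A)\ge kJ(x)$, and Proposition 5.4 gives the upper bound.

For the lower bound, take $x'\in(x,2r)$ and a unit eigenvector $V$ of $\rho_{x'}(a_0)$ with eigenvalue $x'$. Let $u=f(a_0)$, where $f$ is real and continuous, vanishes on the spectrum $[-2\sqrt q,2\sqrt q]$ of $\lambda(a_0)$, and has $f(x')=1$. Apply Proposition 5.5 with $\mathcal X=\{a_0-x\}$, $l=k$ and $\delta<x'-x$.

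By (3.3) and Theorem 1, with probability at least $\exp(-nk(J(x')+\eta)-o(nk))$, the form of $\pi_n(a_0)-x$ is positive definite on a $k$-dimensional subspace. Let $\eta\downarrow0$ and $x'\downarrow x$. ∎

## 6. Large deviations in the cone of traces

### 6.1. Properties of traces

**Lemma 6.1.** *The map $\pi\mapsto\operatorname{Tr}\circ\pi$ is a homeomorphism from the space of approximate equivalence classes, with its strong-quotient topology, onto $\mathcal T_1$. In particular, $\mathcal T_1$ is closed.*

*Proof.* Strong-quotient convergence is Vietoris convergence, for each $j$, of the closure $\overline{\Sigma_j(\pi)}$ of the set of normalized types of $j$-tuples [2, Sec. 7.4]. Fix $a\in\mathfrak A_+$. Let $\mu_j(\pi)$ be the $j$th largest min–max value of $\pi(a)$, taken to be zero if $j>\dim\pi$.

For $t>0$, we have $\mu_j>t$ exactly when $\overline{\Sigma_j(\pi)}$ meets the open set on which $\phi(a)-t\phi(1)$ is positive definite. We have $\mu_j\ge t$ exactly when it meets the closed set $\{\phi(1)=I,\ \phi(a)\ge tI\}$. So each $\mu_j$ is continuous.

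Since $\operatorname{Tr}\pi((a-\varepsilon)_+)=\sum_j(\mu_j-\varepsilon)_+$ for $\varepsilon\ge0$, the map is continuous by (1.2). Traces determine ranks, so it is injective by Hadwin's criterion [2, Thm. 7.10]. Its domain is compact. ∎

We recall some facts about $\mathfrak P$ [15, Sec. 5.6]. It is an ideal of $\mathfrak A$, and it contains the C\*-algebra generated by any finite subset of itself. It contains $(a-\varepsilon)_+$ for all $a\in\mathfrak J_+$ and $\varepsilon>0$. Each $x\in\mathfrak P_+$ satisfies
$$x\le\sum_i(a_i-2)_+\quad\text{for finitely many }a_i\in\mathfrak P_+.\tag{6.1}$$

Suppose that $T$ is finite on $\mathfrak P_+$. The GNS construction writes $T|_{\mathfrak J}$ as $\operatorname{Tr}\circ\pi$ for a nondegenerate homomorphism $\pi$ into a semifinite algebra [5, Sec. 6.6]. This homomorphism extends to $\mathfrak A$, and it maps $\mathfrak P$ into $\mathcal F$ by (6.1). Thus Section 3 applies to $D^T$ and to the corresponding quantities $D_R^T$. Both are additive in $T$.

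**Lemma 6.2.** *Suppose that $m_j^{-1}\operatorname{Tr}\circ\rho_j\to T$, where $T$ is finite on $\mathfrak P_+$. For each $x\in\mathfrak P_+$, the ratio $m_j^{-1}\operatorname{rank}\rho_j(x)$ is eventually bounded, and $m_j^{-1}\operatorname{Tr}\rho_j(x)\to T(x)$.*

*Proof.* By (6.1), $\operatorname{rank}\rho_j(x)\le\sum_i\operatorname{Tr}\rho_j((a_i-1)_+)$. So the first assertion follows from (1.2). The second follows from (1.2) and
$$\operatorname{Tr}\rho_j(x)\le\operatorname{Tr}\rho_j((x-\varepsilon)_+)+\varepsilon\operatorname{rank}\rho_j(x).\qquad∎$$

In particular, $m_j^{-1}D(\rho_j(a))\to D^T(a)$ for $a\in\mathfrak P_+$, and likewise for $D_R$.

**Lemma 6.3.** *If $T\le T'$ are distinct admissible traces and $\mathcal I(T)<\infty$, then $\mathcal I(T)<\mathcal I(T')$.*

*Proof.* Write $T'=T+T''$ with $T''\in\mathcal T$ [6, Prop. 3.2]. Then $T''$ is finite on $\mathfrak P_+$ and nonzero on $\mathfrak J_+$. Choose a contraction $a\in\mathfrak J_+$ and $\eta>0$ with $T''((a-\eta)_+)>0$. Lemma 5.2, with $P$ the image of $(a-\eta)_+$, gives $a''\in\mathfrak P_+$ with $D^{T''}(a'')>0$.

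Let $a'\in\mathfrak P_+$ and $b=\varepsilon(a'+a'')$. Apply Proposition 3.4 to both $T$ and $T''$, and add. With (3.3), this gives
$$D^T(a')+D^{T''}(a'')\le\lim_RD_R^{T'}(b)+T'(b)\le\mathcal I(T')+T'(b).$$
Let $\varepsilon\downarrow0$, and take the supremum over $a'$. ∎

### 6.2. Proof of Theorem 3

Write $k=k_n$ and $T_n=k^{-1}\operatorname{Tr}\circ\pi_n$. Let $\mathcal T_*$ be $\mathcal T_\infty$ or $\mathcal T_1$, according to the case. Since $\mathcal T$ is compact, it suffices to prove local upper and lower bounds.

*Step 1: the upper bound.* The closed set $\mathcal T_*$ contains every value of $T_n$, so points outside it need no argument. Given $T\in\mathcal T_*$ and $0<t<\mathcal I(T)$, we find a neighbourhood of $T$ with probability at most $e^{-tnk+o(nk)}$. There are three cases.

Suppose first that $T$ is admissible. Choose $a\in\mathfrak P_+$ with $D^T(a)>t$. By Lemma 6.2, there are a neighbourhood $O$ of $T$ and a constant $b\ge\max(1,\|a\|)$ such that $T_n\in O$ implies
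$$\operatorname{rank}\pi_n(a)\le bk,\qquad D(\pi_n(a))>tk.$$
Apply Proposition 5.4.

Suppose next that $T(a)<\infty$ for some $a\in\mathfrak A_+\setminus\mathfrak J$. For $0<\varepsilon<\|\lambda(a)\|$, we have $\tau((a-\varepsilon)_+)>0$. The set
$$\{T':T'((a-\varepsilon)_+)\le T(a)+\varepsilon\}$$
is a neighbourhood of $T$. Since $k/n\to0$, (F3) shows that $T_n$ lies in it with probability $O(e^{-cn^2})$.

In the remaining case, $T((a-\eta)_+)=\infty$ for some contraction $a\in\mathfrak J_+$ and some $\eta>0$. For any $K\ge1$, the set $\{T':T'((a-\eta)_+)>K\}$ is a neighbourhood of $T$. If it contains $T_n$, then $\pi_n(a)$ has at least $\lceil Kk\rceil$ eigenvalues above $\eta$. Apply Lemma 5.2 to the projection onto that many of their eigenvectors. Proposition 5.4 then bounds the probability by $e^{-cKnk+o(nk)}$. Since $c$ does not depend on $K$, we may take $cK\ge t$.

*Step 2: a one-sided lower bound.* Let $T\in\mathcal T_*$ satisfy $\mathcal I(T)<\infty$. We claim that, for $a_1,\dots,a_p\in\mathfrak P_+$ and $\gamma>0$,
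$$\mathbb P\big(T_n(a_i)\ge T(a_i)-\gamma\text{ for all }i\big)\ge e^{-nk\mathcal I(T)-o(nk)}.\tag{6.2}$$
We may assume that $T(a_i)>\gamma$ for some $i$. Write $T=\lim_jm_j^{-1}\operatorname{Tr}\circ\rho_j$. If $k\equiv1$, use a constant sequence with $m_j=1$.

Fix $0<\varepsilon<\gamma/2$. Truncating an approximate unit of $\mathfrak J$ and using lower semicontinuity, we find positive contractions $v\in\mathfrak P$ and $u\in\mathfrak J$ with
$$uv=v,\qquad T(va_iv)>T(a_i)-\varepsilon\quad\text{for all }i.$$
By Lemma 6.2, $\operatorname{rank}\rho_j(v)\le Cm_j$ for some $C$ and all large $j$. Choose $\eta,\delta\in(0,1]$ with
$$\eta T(v^2)<\varepsilon,\qquad\delta\big(C+\max_iT(a_i)\big)\le\varepsilon.$$
Take $R$ from Proposition 5.5, with $\mathcal X=\{1,a_1,\dots,a_p\}$. This $R$ does not depend on $j$.

By (3.3), $D_R^T(\eta v^2)\le\mathcal I(T)$. So Lemma 6.2 lets us fix one pair $(\rho,m)=(\rho_j,m_j)$ for which $d:=\operatorname{rank}\rho(v)\le Cm$ and
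$$\operatorname{Tr}\rho(va_iv)\ge m(T(a_i)-\varepsilon),\qquad D_R(\eta\rho(v^2))+\eta\operatorname{Tr}\rho(v^2)\le m(\mathcal I(T)+\varepsilon).$$

Write $\rho(v^2)=VV^*$ with $V$ a $d$-tuple, and put $l=\lceil k/m\rceil$. Then $lm/k\to1$. Proposition 5.5 provides a matrix $W$ with probability at least $\exp(-nk(\mathcal I(T)+\varepsilon)-o(nk))$. It satisfies $\|W\|^2\le1+\delta$, and so
$$(1+\delta)\operatorname{Tr}\pi_n(a_i)\ge\operatorname{Tr}(W^*\pi_n(a_i)W)\ge lm\,(T(a_i)-\varepsilon-\delta C).$$
Since $lm\ge k$ and $T_n(a_i)\ge0$, the choice of $\delta$ gives $T_n(a_i)\ge T(a_i)-2\varepsilon$. Letting $\varepsilon\downarrow0$ proves (6.2).

*Step 3: the full lower bound.* Let $O$ be an open neighbourhood of the same $T$, and let $T'\notin O$.

If the asserted rate at $T'$ exceeds $\mathcal I(T)$, Step 1 gives a neighbourhood of $T'$ whose probability decays at a rate strictly greater than $\mathcal I(T)$.

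Otherwise $T'$ is admissible, and Lemma 6.3 gives $x\in\mathfrak J_+$ with $T'(x)<T(x)$. For small $\gamma>0$, the element $a=(x-\gamma)_+$ satisfies $T(a)>T'(x)+2\gamma$. Then $\{T'':T''(a)\le T'(x)+\gamma\}$ is a neighbourhood of $T'$ that is disjoint from $\{T'':T''(a)\ge T(a)-\gamma\}$.

Cover the compact set $\mathcal T\setminus O$ by finitely many neighbourhoods of these two kinds. A single event of the form in (6.2) excludes all those of the second kind. Those of the first kind have exponentially smaller total probability than this event. Hence
$$\mathbb P(T_n\in O)\ge e^{-nk\mathcal I(T)-o(nk)}.\qquad∎$$

### *Notes and further references*

Step 3 follows Austin's proof of Theorem D [2, Sec. 14.2], with Lemma 6.3 in place of his coercivity lemma. Perturbing the regular type, as in Propositions 5.4 and 5.5, is also his idea [2, Lem. 9.17].

## 7. Open problems

**Speed $n^2$.** Theorem 3 does not include $k_n=n$. That case asks whether the upper and lower limits in Voiculescu's microstates free entropy agree (see the introduction of [10]), and we have not resolved it.

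Theorem 3 does give their agreement to first order at the regular trace. Its upper and lower bounds hold for
$$\frac1{\theta n^2}\log\mathbb P\big((\theta n)^{-1}\operatorname{Tr}\circ\pi_n\in\,\cdot\,\big)$$
when $n\to\infty$ and then $\theta\downarrow0$. Indeed, a failure would produce, by a diagonal argument, a sequence $k_n$ contradicting the theorem.

**Perturbations of the generators.** Theorem 2 bounds the excess of an orientation, and we have not converted this into a perturbation estimate with the same exponent. Is every representation of finite entropy contained in a Schatten-$3/2$ perturbation of a tempered representation?

## References

1. C. Anantharaman and S. Popa, *An introduction to II₁ factors*, book manuscript.
2. T. Austin, *Annealed almost periodic entropy*, arXiv:2507.08909.
3. L. Bowen, A measure-conjugacy invariant for free group actions, *Ann. of Math.* 171 (2010).
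4. L. Bowen, Non-abelian free group actions: Markov processes, the Abramov–Rohlin formula and Yuzvinskii's formula, *Ergodic Theory Dynam. Systems* 30 (2010).
5. J. Dixmier, *C\*-algebras*, North-Holland, 1977.
6. G. A. Elliott, L. Robert and L. Santiago, The cone of lower semicontinuous traces on a C\*-algebra, *Amer. J. Math.* 133 (2011); arXiv:0805.3122.
7. K. Fan, Minimax theorems, *Proc. Nat. Acad. Sci. USA* 39 (1953).
8. P. J. Forrester, *Log-gases and random matrices*, Princeton University Press, 2010.
9. J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, *Mem. Amer. Math. Soc.* 195 (2008).
10. A. Guionnet, J. Husson and J. Reker, Large deviations for the largest eigenvalue of a polynomial in Gaussian matrices, arXiv:2610.25353.
11. W. Hebisch, M. G. Kuhn and T. Steger, Free group representations: duplicity on the boundary, arXiv:1905.03011.
12. J. Husson and J. Ko, Spherical integrals of sublinear rank, arXiv:2208.03642.
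13. R. Killip and B. Simon, Sum rules for Jacobi matrices and their applications to spectral theory, *Ann. of Math.* 158 (2003).
14. F. Parraud, The tail probability of the norm of polynomials in random permutations, arXiv:2612.40313.
15. G. K. Pedersen, *C\*-algebras and their automorphism groups*, Academic Press, 1979.
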